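# A contraction proof of the mean-field limit for neurons with discontinuous interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli, Priola and Zanco proved that a network of noisy neurons with discontinuous interaction converges to the unique solution of a nonlinear Fokker–Planck equation. We give a short, self-contained proof of their full theorem. In a suitable seminorm on random measures, the Duhamel map of the equation is a contraction and the empirical measure is almost a fixed point. This gives existence, uniqueness and convergence together, without tightness, mollified empirical measures, relative entropy or exponential estimates.

## 1. The theorem

Let $D\subset\mathbb R^3$ be open, $\mathbb T=\mathbb R/L\mathbb Z$, and $\mathcal X=D\times\mathbb T$ with the product metric $d$. Points of $\mathcal X$ are written $(x,v)$, and a prime denotes $\partial_v$. Let $\mathcal P_1(\mathcal X)$ be the probability measures with finite first moment, with the Wasserstein distance $W_1$. Fix $T>0$ and put $\mathscr C=C([0,T];\mathcal P_1(\mathcal X))$.

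The data are:

- a strictly positive $\sigma\in C^1(\mathbb T)$;
- bounded Borel functions $a,c:\mathbb T\to\mathbb R$ and a Borel function $k:D\times\mathcal X\to[-1,1]$;
- an initial law $\mu^0\in\mathcal P_1(\mathcal X)$.

For a probability measure $m$ on $\mathcal X$, set
$$b[m](x,v)=a(v)+c(v)\,\langle m,k(x,\cdot)\rangle .\tag{1}$$
Neuron $i\le N$ has state $Z^i_t=(\xi^i,V^i_t)$. Its position $\xi^i$ does not move, and
$$dV^i_t=b[S^N_t](Z^i_t)\,dt+\sigma(V^i_t)\,dB^i_t,\qquad S^N_t=\frac1N\sum_{i=1}^N\delta_{Z^i_t}.\tag{2}$$
Here $(B^1,\dots,B^N)$ is an $(\mathcal F_t)$-Brownian motion, and the $Z^i_0$ are $\mathcal F_0$-measurable and i.i.d. with law $\mu^0$. For each $N$ we take any solution of (2), weak or strong.

A *weak solution* of the limit equation is a $\mu\in\mathscr C$ such that
$$\langle\mu_t,f\rangle=\langle\mu^0,f\rangle+\int_0^t\big\langle\mu_s,\;b[\mu_s]f'+\tfrac12\sigma^2f''\big\rangle\,ds\tag{3}$$
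for all $t\le T$ and all $f$ with $f,f',f''\in C_b(\mathcal X)$.

**Theorem.**

**(a)** *Equation (3) has exactly one weak solution $\mu$.*

**(b)** *If the $v$-marginal of $\mu^0$ has a density $\rho_0\in L^2(\mathbb T)$, then the $v$-marginal of $\mu_t$ has a density in $L^2(\mathbb T)$ for every $t\le T$.*

**(c)** *$\mathbb E\sup_{t\le T}W_1(S^N_t,\mu_t)\to0$. In particular, $S^N\to\mu$ in probability in $\mathscr C$, and the law of $S^N$ converges weakly to $\delta_\mu$.*

**(d)** *There is a constant $C$ such that $\mathbb E|\langle S^N_t-\mu_t,f\rangle|\le C\|f\|_\infty N^{-1/2}$ for all $N$, all $t\le T$ and all bounded Borel $f$.*

The model of Flandoli, Priola and Zanco [1] is the case $L=2$, $\sigma=\sigma^\epsilon$, $\mu^0=\nu\otimes\rho_0\,dv$ and
$$a(v)=-\hat\lambda v\mathbf 1_{[0,1]}(v)+\mathbf 1_{(1,2)}(v),\quad c=\Theta\mathbf 1_{[0,1]},\quad k(x,(y,w))=\Theta^{-1}\theta(x,y)\mathbf 1_{[1,1+\delta]}(w),$$
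with $\Theta=1+\|\theta\|_\infty$. Their conditions on $\sigma^\epsilon$ make it a positive $C^1$ function on $\mathbb T$. So (a)–(c) contain their main theorem, which is Theorem 5.7 in the arXiv numbering. We do not need their assumptions that $\theta$ is uniformly continuous and that $\mu^0$ is a product.

## 2. Known proofs and what is new

**The original proof.** In [1], uniqueness comes from the Duhamel formula and Gronwall's lemma in total variation. Existence and convergence come from a separate and much longer argument. It uses tightness in $\mathscr C$, energy and fractional Sobolev estimates for a mollified empirical measure, the Aubin–Lions lemma, Skorokhod's representation, and an analysis of the discontinuities of the drift.

**The simplest previous route.** The shortest route I know adapts the theory of bounded measurable interactions.

- Jabin and Wang [2, 3] use relative entropy and an exponential law of large numbers.
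- Lacker [4] constructs the McKean–Vlasov process by Girsanov's theorem and Pinsker's inequality. He proves convergence with Sanov's theorem and Varadhan's lemma.
- Jabir [5] obtains rates from moment bounds on the Girsanov density, and allows degenerate noise.
- Sharp rates for marginals are in [6], and pathwise rates are in [7].

On this route one first constructs the limit. One then compares the law of the particles with a product law, by entropy or a change of measure. To reach the theorem of [1], one must still prove uniqueness among all measure-valued solutions of the PDE, the $L^2$ statement, and convergence in $\mathscr C$.

**Duhamel methods.** The Duhamel formula has been applied to empirical measures before. Bechtold and Coppini [8] use negative Sobolev norms and need smooth kernels. Cazacu, Richard and Tomašević [9] treat singular kernels, uniformly in time, through a mollified empirical measure.

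**What is new.** The contribution is the proof: *the uniqueness argument of [1] also gives existence and convergence, once its norm is changed.* Total variation cannot give convergence, since $S^N_t$ is atomic. We make two changes.

1. The supremum over test functions is taken outside the expectation. This device comes from particle filtering; see [10, Ch. 4].
2. The test function may depend on the position of one neuron. This closes the nonlinear estimate (Lemma 1).

A variance bound for bounded orthogonal variables (Lemma 2) and the triangle inequality then replace both the construction of the nonlinear process and the comparison of laws. I have not seen this argument elsewhere.

No result of [1]–[10] is used below. I do not claim the rate in (d) as new. It is the rate familiar from entropy methods, which also give information on path laws that we do not seek.

## 3. Proof

### 3.1. Preliminaries

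**Reduction to $\sigma=1$.** We use Lamperti's change of variable. The map $\Lambda(v)=\int_0^v du/\sigma(u)$ is a $C^2$ diffeomorphism from $\mathbb R/L\mathbb Z$ onto $\mathbb R/\Lambda(L)\mathbb Z$, and
$$b\,(f\circ\Lambda)'+\tfrac12\sigma^2(f\circ\Lambda)''=\Big(\frac b\sigma-\frac{\sigma'}2\Big)\,f'\circ\Lambda+\tfrac12f''\circ\Lambda .$$
By this identity and Itô's formula, $\Lambda$ turns (1)–(3) into equations of the same form with $\sigma=1$. The new coefficients are $a/\sigma-\sigma'/2$, $c/\sigma$ and $k$, read in the new variable. The map preserves the class of test functions and the existence of an $L^2$ density, and it changes $W_1$ by at most a constant factor.

So assume $\sigma=1$. Put $K=1+\|a\|_\infty+\|c\|_\infty$, so that $|b[m]|\le K$.

The system (2), which the theorem presupposes, is now a Brownian motion with a bounded drift. It therefore has a weak solution, by the textbook application of Girsanov's theorem [11, §5.3.B]. The proof makes no other use of changes of measure.

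**The Duhamel map.** Let $P_r$ be convolution in $v$ with the centred Gaussian density $g_r$ of variance $r$. Since $\|g_r'\|_{L^1(\mathbb R)}\le r^{-1/2}$, every bounded Borel $f$ satisfies
$$\|(P_rf)'\|_\infty\le r^{-1/2}\|f\|_\infty .\tag{4}$$
A *flow* is a measurable family $(m_t)_{t\le T}$ of probability measures on $\mathcal X$. Write $J(m_t)$ for the signed measure $b[m_t]\,m_t$, and define
$$\langle\Phi(m)_t,f\rangle=\langle\mu^0,P_tf\rangle+\int_0^t\big\langle J(m_s),(P_{t-s}f)'\big\rangle\,ds .\tag{5}$$
By (4) and dominated convergence, $\Phi(m)_t$ is a signed measure of total variation at most $1+2K\sqrt T$.

**The seminorm.** Fix $N$. A *probe* is a random function on $\mathcal X$ of the form
$$f=\phi(\xi^j,\cdot),\qquad j\le N,\quad \phi:D\times\mathcal X\to[-1,1]\text{ Borel and deterministic}.$$
For a random signed measure $\Delta$, and for a family $(\Delta_t)$ of them, put
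$$\|\Delta\|=\sup_{f\text{ probe}}\mathbb E|\langle\Delta,f\rangle|,\qquad \|(\Delta_t)\|_*=\sup_{t\le T}e^{-\kappa t}\|\Delta_t\|,\qquad\kappa=64\pi K^2 .$$
For deterministic $\Delta$, $\|\Delta\|$ is the total variation norm, whatever $N$ is. Testing with deterministic functions shows that $\|\mathbb E\Delta\|\le\|\Delta\|$.

### 3.2. Two lemmas

**Lemma 1 (contraction).** *Let $m$ be a deterministic flow, and let $S$ be either $S^N$ or a deterministic flow. Then*
$$\|J(S_t)-J(m_t)\|\le2K\|S_t-m_t\|,\qquad\|\Phi(S)-\Phi(m)\|_*\le\tfrac14\|S-m\|_* .$$

*Proof.* For a probe $f$,
$$\langle J(S_t)-J(m_t),f\rangle=\langle S_t-m_t,\,b[m_t]f\rangle+\big\langle S_t,\,(b[S_t]-b[m_t])f\big\rangle .$$
Each term on the right has expected absolute value at most $K\|S_t-m_t\|$. For the first, this holds because $b[m_t]f/K$ is a probe. For the second, it is immediate from (1) when $S$ is deterministic. When $S=S^N$, the absolute value of the second term is at most
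$$\frac KN\sum_{i=1}^N\big|\langle S_t-m_t,\,k(\xi^i,\cdot)\rangle\big|,$$
and each $k(\xi^i,\cdot)$ is a probe. This proves the first inequality.

By (4), $\sqrt r\,(P_rf)'$ is again a probe. Hence
$$e^{-\kappa t}\,\mathbb E|\langle\Phi(S)_t-\Phi(m)_t,f\rangle|\le2K\|S-m\|_*\int_0^t\frac{e^{-\kappa(t-s)}}{\sqrt{t-s}}\,ds\le2K\sqrt{\pi/\kappa}\;\|S-m\|_*,$$
and $2K\sqrt{\pi/\kappa}=1/4$. ∎

**Lemma 2 (almost a fixed point).** *Let $A=2+2K\sqrt T$ and $\varepsilon_N=2A/\sqrt N$. Then*
$$\mathbb E\,S^N_t=\mathbb E\,\Phi(S^N)_t,\qquad\|S^N-\Phi(S^N)\|_*\le\varepsilon_N .$$

*Proof.* Fix $t$ and a probe $f=\phi(\xi^j,\cdot)$, and put $u_s=P_{t-s}f$. By (5),
$$\langle S^N_t-\Phi(S^N)_t,f\rangle=\frac1N\sum_{i=1}^NY_i,\qquad Y_i=f(Z^i_t)-\langle\mu^0,u_0\rangle-\int_0^t\big(b[S^N_s]\,u_s'\big)(Z^i_s)\,ds.\tag{6}$$
By (4), $|Y_i|\le A$. We claim that
$$\mathbb E[Y_iY_l]=0\ \text{ if } i,l,j\text{ are distinct},\qquad\mathbb EY_i=0\ \text{ for all } i\text{ if } f\text{ is deterministic}.\tag{7}$$

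Suppose first that $\phi$ is smooth with bounded derivatives. Since $\xi^j$ is $\mathcal F_0$-measurable and $\partial_su_s+\frac12u_s''=0$, Itô's formula gives
$$Y_i=\big[u_0(Z^i_0)-\langle\mu^0,u_0\rangle\big]+\int_0^tu_s'(Z^i_s)\,dB^i_s .$$
Given $\xi^j$, the brackets with $i\ne j$ are independent and centred. If $f$ is deterministic, all the brackets are centred. The stochastic integrals are orthogonal to one another and to all bounded $\mathcal F_0$-measurable variables. This proves (7) for smooth $\phi$.

By dominated convergence in (6), the identities (7) survive pointwise limits of sequences of functions $\phi$. Closing the smooth $[-1,1]$-valued functions under such limits gives all Borel $[-1,1]$-valued functions. So (7) holds in general.

The second identity in (7) gives the equality of means. The first gives
$$\mathbb E\Big|\frac1N\sum_iY_i\Big|\le\frac AN+\frac1N\Big(\sum_{i\ne j}\mathbb EY_i^2\Big)^{1/2}\le\varepsilon_N .\qquad∎$$

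### 3.3. Proof of the theorem

**Step 1: uniqueness.** Let $\mu$ be a weak solution. Take $f=\chi(x)e^{\mathrm i\omega v}$ with $\chi\in C_b(D)$ and $\omega\in\frac{2\pi}L\mathbb Z$. By (3), $y(t)=\langle\mu_t,f\rangle$ is absolutely continuous and
$$\dot y=-\tfrac12\omega^2y+\langle J(\mu_t),f'\rangle\quad\text{a.e.},\qquad y(0)=\langle\mu^0,f\rangle .$$
Since $P_rf=e^{-\omega^2r/2}f$, variation of constants gives $\langle\mu_t,f\rangle=\langle\Phi(\mu)_t,f\rangle$. These functions $f$ determine finite signed measures on $\mathcal X$, so $\mu=\Phi(\mu)$. By Lemma 1, at most one deterministic flow is a fixed point of $\Phi$.

**Step 2: construction of $\mu$, and (d).** Consider the deterministic flow $m^N_t=\mathbb ES^N_t$, and let $e_N=\|S^N-m^N\|_*\le2$. By Lemma 2, $m^N=\mathbb E\,\Phi(S^N)$. So Lemma 1 gives
$$\|m^N-\Phi(m^N)\|_*\le\|\Phi(S^N)-\Phi(m^N)\|_*\le e_N/4 .$$
Consequently,
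$$e_N\le\|S^N-\Phi(S^N)\|_*+\|\Phi(S^N)-\Phi(m^N)\|_*+\|\Phi(m^N)-m^N\|_*\le\varepsilon_N+e_N/2 .$$
Thus $e_N\le2\varepsilon_N$ and $\|m^N-\Phi(m^N)\|_*\le\varepsilon_N/2$. By Lemma 1 again,
$$\|m^N-m^M\|_*\le\tfrac12(\varepsilon_N+\varepsilon_M)+\tfrac14\|m^N-m^M\|_* .$$
Hence $(m^N_t)_N$ is Cauchy in total variation, uniformly in $t$. Its limit is a flow $\mu$ with $\|m^N-\mu\|_*\le\varepsilon_N$. Therefore
$$\|S^N-\mu\|_*\le3\varepsilon_N,\tag{8}$$
which gives (d) with $C=6Ae^{\kappa T}$.

For $f$ as in (3), Itô's formula gives
$$\mathbb E\langle S^N_t,f\rangle=\langle\mu^0,f\rangle+\int_0^t\mathbb E\big[\langle J(S^N_s),f'\rangle+\tfrac12\langle S^N_s,f''\rangle\big]\,ds .$$
By (8) and the first inequality of Lemma 1, we may let $N\to\infty$. So $\mu$ satisfies (3).

**Step 3: $\mu\in\mathscr C$, and (c).** Let $\nu$ be the $x$-marginal of $\mu^0$. It is also the $x$-marginal of $m^N_t$, hence of $\mu_t$. So $\mu_t\in\mathcal P_1(\mathcal X)$.

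Given $\eta>0$, choose a Borel map $q$ from $\mathcal X$ to a finite set $F\subset\mathcal X$ such that
$$d\big((x,v),q(x,v)\big)\le\ell(x),\qquad\int\ell\,d\nu\le\eta .$$
To get $q$, round $v$ to a fine grid, and round $x$ to the nearest of the first $n$ points of a dense sequence in $D$. For large $n$ this works by dominated convergence, since $\nu$ has a first moment. Pushing both measures forward by $q$ gives
$$W_1(S^N_t,\mu_t)\le\langle S^N_t+\mu_t,\ell\rangle+\operatorname{diam}(F)\sum_{z\in F}\big|(S^N_t-\mu_t)(q^{-1}\{z\})\big| .$$
By (d), the right side has expectation at most $2\eta+C|F|\operatorname{diam}(F)N^{-1/2}$. Thus
$$\mathbb E\,W_1(S^N_t,\mu_t)\to0\quad\text{for each }t.\tag{9}$$

Next, matching each neuron with itself gives, for all $N$,
$$\mathbb E\sup_{|t-s|\le h}W_1(S^N_t,S^N_s)\le\gamma(h):=Kh+\mathbb E\sup_{|t-s|\le h}|B^1_t-B^1_s| ,$$
and $\gamma(h)\to0$ as $h\to0$. With (9), this yields $W_1(\mu_t,\mu_s)\le\gamma(h)$ whenever $|t-s|\le h$. So $\mu\in\mathscr C$, which completes (a). Moreover,
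$$\mathbb E\sup_{t\le T}W_1(S^N_t,\mu_t)\le2\gamma(h)+\sum_{0\le n\le T/h}\mathbb E\,W_1(S^N_{nh},\mu_{nh}).$$
Letting $N\to\infty$ and then $h\to0$ proves (c).

**Step 4: (b).** Let $f=f(v)$ be bounded and Borel. Expand it in a Fourier series and use Cauchy–Schwarz. Since $\omega^2r\le e^{\omega^2r/2}$, comparing the sum with an integral gives
$$\|(P_rf)'\|_\infty^2\le\frac{\|f\|_{L^2}^2}L\sum_{\omega\in\frac{2\pi}L\mathbb Z\setminus\{0\}}\omega^2e^{-\omega^2r}\le\frac{\|f\|_{L^2}^2}{2\pi r}\int_{\mathbb R}e^{-\omega^2r/2}\,d\omega\le r^{-3/2}\|f\|_{L^2}^2 .$$
Insert this in $\mu=\Phi(\mu)$, and use that $P_t$ is a contraction on $L^2(\mathbb T)$:
$$|\langle\mu_t,f\rangle|\le\Big(\|\rho_0\|_{L^2}+K\int_0^tr^{-3/4}\,dr\Big)\|f\|_{L^2}=\big(\|\rho_0\|_{L^2}+4Kt^{1/4}\big)\|f\|_{L^2}.$$
By the Riesz representation theorem, the $v$-marginal of $\mu_t$ has a density in $L^2(\mathbb T)$. The theorem is proved. ∎

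## 4. Complement: arbitrary bounded kernels

This section is not needed for the theorem of [1]. It shows that the method does not depend on the special form (1). The extra ingredient is to remove the drift of a single particle, a "partial Girsanov transform" in the sense of Jabir, Talay and Tomašević [12].

**Proposition.** *The theorem remains true when $b[m](z)=\langle m,G(z,\cdot)\rangle$, for any bounded Borel $G:\mathcal X\times\mathcal X\to\mathbb R$.*

*Proof.* The reduction to $\sigma=1$ preserves this form. After it, put $K=1+\|G\|_\infty$. Take as probes the functions $\phi(Z^j_\tau,\cdot)$, with $j\le N$, $\tau\in[0,T]$ and $\phi:\mathcal X\times\mathcal X\to[-1,1]$ Borel. Lemma 1 holds with the same proof, because $G(Z^i_t,\cdot)/K$ is a probe.

In Lemma 2, formula (6), the bound $|Y_i|\le A$ and the equality of means are unchanged. It remains to bound $U=N^{-1}\sum_{i\ne j}Y_i$. Put $\beta_s=b[S^N_s](Z^j_s)$, $\widetilde B_t=B^j_t+\int_0^t\beta_s\,ds$ and
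$$d\mathbb Q=\exp\Big(-\int_0^T\beta_s\,dB^j_s-\frac12\int_0^T\beta_s^2\,ds\Big)\,d\mathbb P .$$
Under $\mathbb Q$, the initial data keep their law, and $(\widetilde B,(B^i)_{i\ne j})$ is an $(\mathcal F_t)$-Brownian motion. Also $Z^j_\tau=(\xi^j,V^j_0+\widetilde B_\tau)$.

It follows that, under $\mathbb Q$, $(B^i)_{i\ne j}$ is a Brownian motion in the filtration $\mathcal F_t\vee\sigma(\widetilde B)$, in which the probe is known at time $0$. Moreover, given $Z^j_\tau$, the $(Z^i_0)_{i\ne j}$ are i.i.d. with law $\mu^0$. So the proof of orthogonality in (7) applies under $\mathbb Q$, and $\mathbb E_{\mathbb Q}U^2\le A^2/N$.

Since $|\beta|\le K$, we have $\mathbb E_{\mathbb Q}(d\mathbb P/d\mathbb Q)^2\le e^{K^2T}$. By Cauchy–Schwarz, $\mathbb E|U|\le Ae^{K^2T/2}/\sqrt N$. Thus Lemma 2 holds with $\varepsilon_N=2Ae^{K^2T/2}/\sqrt N$, and Section 3.3 applies with only the constant $C$ changed. ∎
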